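\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\map}{\rightarrow}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\def\CO{\mathcal{O}}
\def\CQ{\mathcal{Q}}
\def\CE{\mathcal{E}}
\def\CA{\mathcal{A}}
\def\dbar{\bar{\partial}}
\def\ker{\mathop{\mathrm{Ker}}\nolimits}
\def\coker{\mathop{\mathrm{Coker}}\nolimits}
\def\im{\mathop{\mathrm{Im}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{The compactly supported Penrose transform by integration along fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{Mathematics Subject Classification. Primary 32L25;
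  Secondary 53C28, 58A12.}

\begin{abstract}
Let $Z\leftarrow F\map X$ be a twistor correspondence, with $Z$ complex
or CR and with the fibres of $F\map Z$ contractible. A spectral sequence
of Bailey and David computes compactly supported cohomology on $Z$ from
compactly supported sections of vector bundles on $X$.

In this paper we give a direct proof of their theorem. The passage from
$F$ to $Z$ is reduced to one application of Stokes' theorem, and needs
neither a spectral sequence nor any computation of the cohomology of the
fibres of $F\map Z$.
\end{abstract}

\section{Introduction}

Let $Z\stackrel{\eta}{\leftarrow}F\stackrel{\tau}{\map}X$ be a double
fibration in which the fibres of $\tau$ are compact complex submanifolds
of the CR manifold $Z$, while those of $\eta$ are contractible and
$d$-dimensional. To a suitable vector bundle $V\map Z$ the {\em Penrose
transform} attaches vector bundles $V_{p,q}\map X$ and differential
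operators between them. Bailey and David \cite{BD}, building on
\cite{BES}, showed that the same bundles and operators give a spectral
sequence
\[
  E_1^{p,q}=\Gamma_c(X,V_{p,q})\Longrightarrow H_c^{p+q-d}(Z,V).
\]

Since $\tau$ is proper, the difficulty lies in comparing $F$ with $Z$.
In \cite{BD} this is done by putting an auxiliary involutive structure
on $F$, identifying its compactly supported cohomology with sections of
bundles of fibre cohomology, and computing the second page of an
auxiliary spectral sequence. We replace all of this by the formula
\[
  \omega-J\eta_*\omega=G_*(\rd\gamma\wedge\omega).
\]
Here a lower star is integration along fibres, $J$ is a right inverse of
$\eta_*$, $\gamma$ is a bump form on a space of parameters, and $G$ is a
contraction of the fibres of $\eta$, thickened so as to be a submersion.
The formula says that $\eta_*$ is a homotopy equivalence of complexes.
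Its proof uses only partitions of unity, flows and Stokes' theorem. It
also treats all contractible fibres alike, whereas the homotopy operator
of \cite[\S4]{BT}, which is invoked in \cite{BD}, is written for the
fibre $\R^d$. The remaining step, from $F$ to $X$, is the usual
filtration argument of \cite{BES,BD}, and we include it in full.

When $\eta$ is a vector bundle, the invertibility of $\eta_*$ on
cohomology is a form of the Thom isomorphism. (See \cite{PPT} and
\cite[Appendix A]{Sch} for Lie algebroids, and \cite{LS} for foliations.)
The analogue for pull-back without supports is due, under weaker
hypotheses, to Buchdahl \cite{Bu} and Crainic \cite{C1}, and Meinrenken
\cite{M} has recently given an elementary proof; these arguments begin
with the cohomology along the fibres. A sheaf-theoretic treatment of
holomorphic correspondences is in \cite{DS}. The devices that we combine
are classical. Thickening a map to a submersion comes from
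transversality theory \cite[Ch.~2, \S3]{GP}, averaging over small
displacements from de Rham's regularisation of currents \cite{dR}, and
the globalisation of local contractions from Dold \cite{Do}.

\section{Involutive cohomology and fibre integration} \label{is}

Manifolds are second countable and without boundary, maps and sections
are smooth, and forms are complex-valued. Our notation follows
\cite{BD}.

An {\em involutive structure} $\CQ$ on $Z$ is a sub-bundle $\CQ^{1,0}$
of the complexified cotangent bundle whose sections generate an ideal of
forms closed under $\rd$. The $q$-th exterior power of the quotient
bundle is written $\CQ^{0,q}$. Complex and CR structures are examples. A
vector bundle $V\map Z$ is {\em compatible} if it carries an operator
$\dbar:\Gamma(Z,V)\map\Gamma(Z,\CQ^{0,1}\otimes V)$ which obeys the
Leibniz rule and whose extension to forms has square zero. Equivalently,
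$\dbar$ is induced by a connection $\nabla$ with curvature in the above
ideal. We fix $\CQ$, $V$, $\nabla$ and an orientation of $Z$.

\begin{definition}
A \ul{manifold over $Z$} is an oriented manifold $Y$ with a submersion
$\pi:Y\map Z$. We write $C^*(Y)$ for the complex of compactly supported
$\pi^*V$-valued forms on $Y$, modulo the ideal generated by
$\pi^*\CQ^{1,0}$, with the differential $\dbar$ induced by $\nabla$. The
cohomology of $C^*(Z)=\Gamma_c(Z,\CQ^{0,*}\otimes V)$ is the
\ul{compactly supported cohomology} $H^*_{\CQ,c}(Z,V)$.
\end{definition}

Let $\varphi:Y\map Y'$ be a submersion {\em over $Z$}, that is, one
commuting with the projections to $Z$, and let $r=\dim Y-\dim Y'$.
Integration along the fibres sends a compactly supported $V$-valued
$k$-form $\omega$ on $Y$ to the compactly supported $(k-r)$-form
$\varphi_*\omega$ on $Y'$ determined by
\begin{equation} \label{adj}
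  \int_{Y'}\varphi_*\omega\wedge\theta=\int_Y\omega\wedge\varphi^*\theta
  \quad\text{for all $V^*$-valued forms $\theta$ on $Y'$.}
\end{equation}
This form exists and is smooth for every submersion, because a partition
of unity reduces the question to a coordinate projection. It depends
only on the restriction of $\varphi$ to a neighbourhood of the support
of $\omega$.

By \eqref{adj} we have
$\varphi_*(\omega\wedge\varphi^*\theta)=\varphi_*\omega\wedge\theta$ for
scalar forms $\theta$. Taking $\theta$ to be pulled back from
$\CQ^{1,0}$, we see that $\varphi_*$ descends to a map
$C^k(Y)\map C^{k-r}(Y')$. From \eqref{adj} and Stokes' theorem,
\begin{equation} \label{stokes}
  (\psi\circ\varphi)_*=\psi_*\varphi_*,\qquad
  \varphi_*\dbar=(-1)^r\dbar\varphi_* .
\end{equation}
Finally, let $\beta$ be a compactly supported top-degree form of
integral $1$ on an oriented manifold $P$, and let $\pr:P\times Y\map Y$
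be the projection. With product orientations, Fubini's theorem gives
\begin{equation} \label{fubini}
  \pr_*(\beta\wedge\omega)=\omega,\qquad
  (1_P\times\varphi)_*(\beta\wedge\omega)=\beta\wedge\varphi_*\omega .
\end{equation}

\section{The standard transform} \label{pt}

We recall the setting of \cite[\S3]{BD}. There are oriented manifolds
and fibre bundle projections
\[
  Z\stackrel{\eta}{\longleftarrow}F\stackrel{\tau}{\longrightarrow}X
\]
subject to the following conditions.
\begin{enumerate}
\item $Z$ carries a CR structure $\CQ$ (of any codimension, so that it
may be a complex structure) and a compatible bundle $V$.
\item The fibres of $\tau$ are compact complex manifolds, which $\eta$
embeds holomorphically in $Z$.
\end{enumerate}
On $F$ put $\CA^{1,0}=\eta^*\CQ^{1,0}$, and let $\CE^{1,0}$ consist of
the covectors that vanish on the $(0,1)$-vectors of the fibres of
$\tau$. Both are involutive structures, and $\CA^{1,0}\subset\CE^{1,0}$
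by the second condition. Put $B^p=\wedge^p(\CE^{1,0}/\CA^{1,0})$.

Filter the complex $\Gamma(F,\CA^{0,*}\otimes\eta^*V)$ by the powers of
the ideal generated by $\CE^{1,0}$. That ideal is closed under $\rd$, so
this is a finite filtration by subcomplexes. Its $p$-th quotient, in
degree $p+q$, is
\begin{equation} \label{graded}
  \Gamma(F,\CE^{0,q}\otimes B^p\otimes\eta^*V).
\end{equation}
The induced differential $\dbar_0$ obeys the Leibniz rule for the
$(0,*)$-forms along the fibres of $\tau$. Thus it makes
$B^p\otimes\eta^*V$ holomorphic on each fibre, and is the fibrewise
Dolbeault operator. The last standing assumption of \cite{BD} is:
\begin{enumerate}
\item[3.] The dimension of
$(V_{p,q})_x=H^q(\tau^{-1}(x),B^p\otimes\eta^*V)$ is independent of $x$.
\end{enumerate}

These spaces are made into bundles by the theorem of Kodaira and Spencer
\cite{KS}, \cite[\S7.1]{K}: {\em for a smooth family of Hermitian
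holomorphic vector bundles on compact Hermitian manifolds, with
cohomology of constant dimension, the spaces of harmonic forms make up
smooth vector bundles, and the harmonic projection and Green's operator
take smooth families of forms to smooth families.} So, once metrics are
chosen, $\Gamma(X,V_{p,q})$ is the space of fibrewise harmonic elements
of \eqref{graded}. Let $\Pi$ be the fibrewise harmonic projection and
$L$ the composite of Green's operator with $\dbar_0^*$. The Hodge
decomposition on each fibre reads
\begin{equation} \label{hodge}
  1-\Pi=\dbar_0L+L\dbar_0,\qquad \Pi\dbar_0=\dbar_0\Pi=0.
\end{equation}
The spectral sequence of the filtration therefore has
$E_1^{p,q}=\Gamma(X,V_{p,q})$. This is the {\em standard transform}. We
shall not need to know its limit.

\section{The transform with compact supports} \label{cs}

From now on the fibres of $\eta$ are contractible, of dimension $d$.
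Pushing a form forward by a contraction would destroy its smoothness, so
we first turn the contraction into a submersion.

\begin{lemma} \label{sub}
For some $N$ the following holds. Let $U$ be the open unit ball in
$\R^N$ and let $P=\R\times U$, with coordinates $(t,v)$. There are
submersions $G:P\times F\map F$ and $g:P\times Z\map F$ over $Z$ with
\[
  G=\pr\quad\text{for $t<0$},\qquad
  G=g\circ(1_P\times\eta)\quad\text{for $t>1$}.
\]
\end{lemma}

\begin{proof}
Take a locally finite open cover $Z_1,Z_2,\dots$ of $Z$ with
trivialisations $\eta^{-1}(Z_i)=Z_i\times M_i$, and functions
$\chi_i:Z\map[0,1]$ supported in $Z_i$ such that at each point some
$\chi_i$ equals $1$. Let $c^i_u$, $0\le u\le1$, be a smooth homotopy
from the identity of $M_i$ to a constant map. Extend
$h^i_u(z,y)=(z,c^i_{u\chi_i(z)}(y))$ by the identity to all of $F$, and
form the locally finite composite $h_u=h^1_u\circ h^2_u\circ\cdots$. It
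preserves each fibre of $\eta$, and $h_0$ is the identity. On each fibre
some factor of $h_1$ is constant, so $h_1=s\circ\eta$ for a smooth
section $s$ of $\eta$.

Embed $F$ in $\R^N$. For $v\in\R^N$ let $\xi_v$ be the vector field on
$F$ obtained by projecting $v$ orthogonally onto the tangent spaces to
the fibres of $\eta$, and let $e(v,f)$ be the point reached from $f$ by
following $\xi_v$ for unit time. The derivative of $e$ in $v$ at $(0,f)$
is $v\mapsto\xi_v(f)$, which has rank $d$. Hence $e$ is defined, and has
rank $d$ in $v$, on a neighbourhood $\{|v|<\epsilon(f)\}$ of
$\{0\}\times F$, where $\epsilon$ is smooth and positive. Put
$\mu(v,f)=e(\epsilon(f)v,f)$ for $v\in U$. Then $\mu(0,f)=f$, and
$\mu(\cdot,f)$ is a submersion from $U$ to the fibre through $f$.

Choose a smooth $\lambda:\R\map[0,1]$ equal to $0$ for $t\le0$ and to
$1$ for $t\ge1$, and set
\[
  G(t,v,f)=\mu\bigl(\lambda(t)v,\,h_{\lambda(t)}(f)\bigr),\qquad
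  g(t,v,z)=\mu(v,s(z)).
\]
These are maps over $Z$ satisfying the required identities. Where
$\lambda(t)=0$, the map $G(t,v,\cdot)$ is the identity, so $G$ is a
submersion there. Elsewhere the $v$-derivatives of $G$ span the tangent
space to the fibre of $\eta$, which suffices because
$\eta\circ G=\eta\circ\pr$ is a submersion. The latter argument applies
also to $g$.
\end{proof}

The transform now takes two steps.

\paragraph{Step 1}
We show that $\eta_*:C^*(F)\map C^{*-d}(Z)$ induces an isomorphism on
cohomology. Let $\nu$ be a compactly supported $N$-form of integral $1$
on $U$, let $a(t)$ be a compactly supported function equal to $1$ near
$[0,1]$, and put $\gamma=a(t)\nu$. Then
\[
  \rd\gamma=a'(t)\,\rd t\wedge\nu=\beta_0-\beta_1,
\]
where $\beta_0$ and $\beta_1$ are top-degree forms of integral $1$ on
$P$, compactly supported in $t<0$ and $t>1$ respectively. For
$\alpha\in C^*(Z)$ and $\omega\in C^*(F)$ define
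\[
  J\alpha=g_*(\beta_1\wedge\alpha),\qquad
  K\omega=(-1)^{N+1}G_*(\gamma\wedge\omega).
\]
By \eqref{stokes}, both $\eta_*$ and $J$ commute with $\dbar$ up to the
sign $(-1)^d$. Since $\eta\circ g=\pr$, equations \eqref{stokes} and
\eqref{fubini} give $\eta_*J=1$. Together with the Lemma they also give
\[
  G_*(\beta_0\wedge\omega)=\omega,\qquad
  G_*(\beta_1\wedge\omega)=g_*(\beta_1\wedge\eta_*\omega)=J\eta_*\omega .
\]
Now apply $G_*$, which lowers degree by $N+1$, to the identity
\[
  \rd\gamma\wedge\omega
  =\dbar(\gamma\wedge\omega)+(-1)^{N+1}\gamma\wedge\dbar\omega .
\]
The result is
\[
  \omega-J\eta_*\omega=\dbar K\omega+K\dbar\omega .
\]
Thus $J$ and $\eta_*$ are mutually inverse on cohomology.

\paragraph{Step 2}
Restrict the filtration of \S\ref{pt} to the subcomplex
$C^*(F)=\Gamma_c(F,\CA^{0,*}\otimes\eta^*V)$. The filtration is finite,
so by Step 1 its spectral sequence converges to
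$H^{p+q-d}_{\CQ,c}(Z,V)$. It is a filtration by sub-bundles, so
$E_0^{p,q}$ consists of the compactly supported elements of
\eqref{graded}. As $\tau$ is proper, these are exactly the elements that
vanish over the complement of a compact subset of $X$. The operators
$\Pi$ and $L$ act fibre by fibre and so preserve this condition. Hence
\eqref{hodge} gives $E_1^{p,q}=\Gamma_c(X,V_{p,q})$.

The inclusion of $C^*(F)$ in the complex of \S\ref{pt} respects
filtrations. It therefore induces a morphism of spectral sequences,
which on $E_1$ is the inclusion of harmonic forms. We have proved the
theorem of Bailey and David.

\begin{theorem}[{\cite[Theorem 4.2]{BD}}] \label{main}
Assume the conditions of \S\ref{pt}, and let the fibres of $\eta$ be
contractible of dimension $d$. Then there is a spectral sequence
\[
  E_1^{p,q}=\Gamma_c(X,V_{p,q})\Longrightarrow H^{p+q-d}_{\CQ,c}(Z,V).
\]
Its bundles are those of the standard transform, and its differentials
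are the standard ones applied to compactly supported sections: the
inclusions $\Gamma_c(X,V_{p,q})\subset\Gamma(X,V_{p,q})$ extend to a
morphism of spectral sequences.
\end{theorem}

Note that $J\alpha=\rho\wedge\eta^*\alpha$, where $\rho=g_*\beta_1$ is a
closed $d$-form on $F$ with integral $1$ over each fibre. (It is defined
because $g$ is proper on the support of $\beta_1$ in $P\times Z$.) So,
up to sign, our isomorphism is the one in \cite{BD}. Its compatibility
with the Serre duality pairings on $F$ and $Z$, discussed in
\cite[\S5]{BD}, is just equation \eqref{adj}.

\section{The differential operators}

As a complement, we write down a single operator on $X$ that yields the
differentials on every page of both spectral sequences. The formula is
that of the homological perturbation lemma (see \cite{C2}).

Use a metric on $\CA^{0,1}$ to identify the complex of \S\ref{pt} with
the direct sum of the spaces \eqref{graded}. Then $\dbar=\dbar_0+\delta$,
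where $\delta$ strictly increases $p$. Let $W=\bigoplus V_{p,q}$, graded
by $p+q$ and filtered by $p$.

\begin{proposition}
The finite sum $D=\sum_{j\ge0}\Pi(-\delta L)^j\delta$ is a differential
operator on $W$ with $D^2=0$. From $E_1$ onwards, the standard transform
is the spectral sequence of $(\Gamma(X,W),D)$, and the transform of
Theorem~\ref{main} is that of $(\Gamma_c(X,W),D)$.
\end{proposition}

\begin{proof}
Multiplication by a function $u$ on $X$ commutes with $\Pi$, $L$ and
$\dbar_0$, while $[\delta,u]$ is the wedge product with
$\dbar(\tau^*u)$. So every $(j+2)$-fold commutator of the $j$-th term of
$D$ with functions vanishes, and that term is a differential operator of
order at most $j+1$.

The operator $T=1+\delta L$ is unipotent; put $R=\Pi T^{-1}$. The Hodge
identities $L\Pi=L^2=0$ and $L\dbar_0L=L$ give
\[
  T\Pi=\Pi,\qquad TL=L,\qquad T\dbar_0L=\dbar L .
\]
Hence $R$ is a projection onto $\Gamma(X,W)$, and its kernel
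$T(\ker\Pi)=\im L+\dbar(\im L)$ is a subcomplex. Since $D$ is the
restriction of $R\dbar$ to $\Gamma(X,W)$, it follows that $R\dbar=DR$
and $D^2=0$. The chain map $R$ respects filtrations and induces $\Pi$ on
$E_0$. It thus induces the identity on $E_1$, and an isomorphism on all
later pages. Every operator used here preserves compact supports, so the
same proof applies to $C^*(F)$.
\end{proof}

\section{Examples}

\subsection{Lines in $\R^3$}

Let $Z$ be the complex surface of oriented lines in $X=\R^3$, let $F$ be
the incidence manifold, and take $V=\CO(-2)$, as in \cite[\S6.1]{BD}.
The fibres of $\tau$ are projective lines, on which $B^p\otimes\eta^*V$
is $\CO(-2)$, $\CO(-1)^{\oplus2}$, $\CO$ for $p=0,1,2$. Only the line
bundles $V_{0,1}$ and $V_{2,0}$ are non-zero, and the operator between
them is known to be the Laplacian $\Delta$. Here $d=1$, and we recover
the isomorphism
\[
  \coker\bigl(\Delta:C_c^\infty(\R^3)\map C_c^\infty(\R^3)\bigr)
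  \cong H^1_{\CQ,c}(Z,\CO(-2)).
\]
The proof shows what the map is. A compactly supported section of
$V_{2,0}$ is an element of $C^2(F)$, which is closed because $B^3=0$,
and one integrates it along each line.

\subsection{Products}

Let $Z$ be a compact complex manifold, $X$ a contractible $d$-manifold
and $F=Z\times X$. The conditions of \S\ref{pt} hold, the sections of
$V_{p,q}$ are the $p$-forms on $X$ with values in $H^q(Z,V)$, and the
first differential is $\pm\rd$. Thus every contractible manifold occurs
as a fibre of $\eta$. This includes those, such as Whitehead's
3-manifold, that are not diffeomorphic to $\R^d$.

\end{document}
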